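# Sharp realization of entropy spectra and uniqueness of the entropy function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Lin and Tian proved that on a transitive two-sided shift of finite type every admissible concave function in finite dimension is the entropy spectrum of a continuous potential. We compute the exact distance from an arbitrary potential to the set of such realizations. The formula holds for Banach-valued potentials on a large class of systems, and among systems with a unique measure of maximal entropy it characterizes that class. We classify the entropy functions of these systems: when the measure of maximal entropy is unique, each is a rescaled copy of the entropy function of the full 2-shift. We also prescribe all equilibrium states of a realization. Finally, we show that a system with upper semicontinuous entropy realizes all admissible spectra if and only if it realizes one paraboloid. Every $C^\infty$ surface diffeomorphism of positive entropy does so.

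## 1. Introduction

### 1.1 Setting

A *system* is a continuous map $f$ of a compact metric space $X$ such that $0<H:=h_{\rm top}(f)<\infty$ and the entropy function $h(\mu)=h_\mu(f)$ is upper semicontinuous (usc) on the simplex $M$ of invariant probability measures.

A *profile* $(K,g)$ of height $H$ consists of a compact convex subset $K$ of a real Banach space $B$ and a concave usc function $g:K\to[0,H]$ with maximum $H$. Put
$$K_r=\{g\ge r\},\qquad \operatorname{hyp}g=\{(\alpha,r):\alpha\in K,\ 0\le r\le g(\alpha)\}.$$
These sets are compact and convex. The profile is *peaked* if $K_H$ is a single point. Unless stated otherwise, all profiles have height $H$.

Every metrizable compact convex subset of a locally convex space embeds affinely in $\ell^2$, so $(M,h)$ is itself a profile. The set $M_H$ is the simplex of measures of maximal entropy.

For $\Phi\in C(X,B)$, the map $\widehat\Phi(\mu)=\int\Phi\,d\mu$ is affine and weak\*-to-norm continuous. The function
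$$E_\Phi(\alpha)=\max\{h(\mu):\widehat\Phi(\mu)=\alpha\},\qquad \alpha\in\widehat\Phi(M),$$
is a profile with superlevel sets $\widehat\Phi(M_r)$. An equality $E_\Phi=g$ includes equality of the domains. It implies
$$P_{\rm top}(t\circ\Phi)=\max_{\alpha\in K}\bigl(g(\alpha)+t(\alpha)\bigr)\qquad(t\in B^*).$$

Let $X_\Phi(\alpha)$ be the set of points whose Birkhoff averages of $\Phi$ converge to $\alpha$.

- $\Phi$ *realizes* $g$ if $X_\Phi(\alpha)\neq\emptyset$ exactly for $\alpha\in K$, and $X_\Phi(\alpha)$ has Bowen entropy $g(\alpha)$ for these $\alpha$.
- $\Phi$ *fully realizes* $g$ if $\{(\widehat\Phi(e),h(e)):e\text{ ergodic}\}=\operatorname{hyp}g$.

Full realization implies realization, which implies $E_\Phi=g$ (Lemma 1).

### 1.2 Previous results

Kucherenko and Wolf [KW] realized every compact convex subset of $\mathbb R^m$ as a rotation set on shifts of finite type (SFTs). Kucherenko and Quas [KQ] realized pressure functions on orthants $(a,\infty)^m$, $a>0$, over full shifts. They also varied the number of ergodic equilibrium states with the parameter.

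The strongest realization results I know are those of Hou, Lin and Tian.

- [HLT, Theorems A and B]: on a transitive two-sided SFT of positive entropy, every peaked profile in $\mathbb R^m$ has any finite number of pairwise non-cohomologous realizations. Consequently, so does every convex $p:\mathbb R^m\to\mathbb R$, as a pressure function, provided that $p(0)=H$, that $p$ is differentiable at $0$, and that its supporting hyperplanes have nonnegative intercepts.
- [HLT, Theorem C]: for $m=1$ only, realization holds on a wider class, including sofic shifts, $\beta$-shifts and Anosov diffeomorphisms, assumed transitive.

These results say nothing about where the realizations lie in $C(X,\mathbb R^m)$, and they do not determine the equilibrium states.

### 1.3 New results

**Definition.** A system is *rich* if $\{(e,h(e)):e\text{ ergodic}\}$ is dense in $\operatorname{hyp}h$.

Two known results supply many examples.

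1. Asymptotically entropy expansive systems with the approximate product property are rich. Indeed, Sun [Su, Theorem 1.3] proved that for each $r\in[0,H)$ the ergodic measures of entropy $r$ are residual in $M_r$. This covers transitive sofic shifts, $\beta$-shifts, and all ergodic toral automorphisms, hyperbolic or not.

2. A system is rich if Lipschitz potentials have unique equilibrium states and zero-entropy measures are dense. By Comman [Co, Theorem 1], the first assumption makes the pairs $(e,h(e))$ dense in the graph of $h$. The closure of that graph is convex and contains $M\times\{0\}$, so it contains $\operatorname{hyp}h$. This covers all seven classes of examples in [HLT, Theorem 6.3], including $S$-gap shifts, transitive Anosov diffeomorphisms and transitive expanding maps.

Let $\rho$ denote Hausdorff distance. For profiles $(K,g)$ and $(K',g')$ in $B$, put
$$\Delta(g,g')=\sup_{0\le r\le H}\rho(K_r,K'_r).$$

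**Theorem A (sharp realization).**

1. *Let the system be rich, let $(K,g)$ be a peaked profile in a Banach space $B$, and let $\Psi\in C(X,B)$. Then*
$$\inf\{\|\Phi-\Psi\|_\infty:\Phi\text{ fully realizes }g\}=\Delta(E_\Psi,g).\tag{1}$$
*If $K$ is not a point, every ball about $\Psi$ of larger radius contains continuum many full realizations that are pairwise non-cohomologous, even up to constants.*
2. *On a rich system, an arbitrary profile $(K,g)$ equals some $E_\Phi$ if and only if $K_H$ is a continuous affine image of $M_H$.*
3. *Conversely, suppose that a system has a unique measure of maximal entropy and that (1) holds for all $\Psi$ and all peaked $g$ in finite dimensions. Then the system is rich.*

Theorem A of [HLT] follows by taking an SFT and $B=\mathbb R^m$ and discarding the estimate. For a rich system with a unique measure of maximal entropy, (1) shows that $\Phi\mapsto E_\Phi$ maps each open ball onto the open ball of the same radius in the space of peaked profiles.

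**Theorem B (classification of entropy functions).** *Consider two rich systems with data $(M,h,H)$ and $(M',h',H')$. There is an affine homeomorphism $\Theta:M\to M'$ with*
$$h'(\Theta\mu)/H'=h(\mu)/H\qquad(\mu\in M)$$
*if and only if $M_H$ and $M'_{H'}$ are affinely homeomorphic. Moreover, every affine homeomorphism between proper closed faces $F\supset M_H$ and $F'\supset M'_{H'}$ that preserves normalized entropy extends to such a $\Theta$.*

Thus every rich system with a unique measure of maximal entropy has, up to scale, the same entropy function as the full 2-shift. That the simplices alone are isomorphic is the theorem of Lindenstrauss, Olsen and Sternfeld [LOS]. The new point is that entropy can be preserved.

Below, "simplex" means metrizable Choquet simplex. A *marked simplex* is a profile $(Q,q)$ in which $Q$ is a simplex and $q$ is affine.

**Theorem C (prescribed equilibrium states).** *Let the system be rich.*

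1. *Let $(Q,q)$ be a marked simplex with $Q_H$ affinely homeomorphic to $M_H$, and let $R:Q\to B$ be continuous and affine. There are $\Phi\in C(X,B)$ and an affine homeomorphism $\iota$ of $Q$ onto a closed face of $M$ with $h\circ\iota=q$ and $\widehat\Phi\circ\iota=R$, such that for every $t\in B^*$ the set of equilibrium states of $t\circ\Phi$ is exactly $\iota(\operatorname{argmax}(q+t\circ R))$.*
2. *Suppose that the measure of maximal entropy is unique, and let $(K,g)$ be peaked. There are a realization $\Phi$ of $g$ and a topological embedding $\alpha\mapsto e_\alpha$ of $K$ into the ergodic measures such that, for every $t\in B^*$, the ergodic equilibrium states of $t\circ\Phi$ are exactly the $e_\alpha$ with $\alpha\in\operatorname{argmax}(g+t)$.*

Each function $p$ in §1.2 has the form $p(t)=\max(g+t)$ with $g$ peaked [HLT, Proposition 5.2]. In that case $\operatorname{argmax}(g+t)=\partial p(t)$ [Ro, Theorem 23.5]. Hence $p$ can be realized with a unique equilibrium state at every parameter where it is differentiable.

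For the last theorem, let $\mathcal C$ be the Cantor set. Let $Y$ be the Cantor fan, obtained from $\mathcal C\times[0,H]$ by collapsing $\mathcal C\times\{H\}$ to a vertex. We call the second coordinate the *height*.

**Theorem D (which systems realize everything).** *For an arbitrary system, the following are equivalent.*

- *(a) Every peaked profile in every Banach space is fully realized.*
- *(b) The profile $g_0(\alpha)=H(1-|\alpha|^2)$ on the closed unit disc of $\mathbb R^2$ is realized.*
- *(c) There are a compact set $D\subset M$ and a continuous surjection $\pi:D\to Y$ such that $\pi(\mu)$ has height $h(\mu)$ and every fibre of $\pi$ is a union of closed faces of $M$.*

*These conditions hold whenever $H$ is the supremum of the entropies of rich subsystems. In particular, they hold for every $C^\infty$ diffeomorphism of a closed surface with positive entropy. They do not follow from the realization of all peaked profiles in $\mathbb R$.*

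**Method and credit.** The use of Lazar's selection theorem with the constraint $h(\mu)\le g(\widehat\Phi(\mu))$ comes from [HLT]. The implication (c)⇒(a) is a variant of their calibrated-pair principle. We replace their symbolic constructions by an iteration that corrects finitely many ergodic measures at a time (Proposition 5). Theorem B uses an approximate back-and-forth argument of the kind familiar for the Poulsen simplex [LOS, Lu]. Lemma 7 adapts Poulsen's construction [Po].

## 2. Tools

We use the following standard facts about a simplex $S$; see [Al].

- Each $x\in S$ has a unique representing measure $\xi_x$ on the extreme points, and $x\mapsto\xi_x$ is affine and Borel.
- A closed face $F$ is a simplex, and $x\in F$ if and only if $\xi_x(F)=1$.
- If $e_1,\dots,e_n$ are distinct extreme points outside a closed face $F$, then $\operatorname{conv}(F\cup\{e_1,\dots,e_n\})$ is a closed face. Every continuous affine map on $F$ extends continuously and affinely to it, with arbitrary values at the $e_i$.

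For a compact metric space $Z$, we write $\mathcal P(Z)$ for its simplex of probability measures. Norms of maps are supremum norms.

**Lazar's theorem** [La, Theorem 3.1 and Corollary 3.4]. *Let $T$ assign a nonempty closed convex subset of a Banach space to each point of a simplex $S$. Assume that $T$ is affine, meaning*
$$sT(x)+(1-s)T(y)\subset T(sx+(1-s)y)\qquad(0\le s\le1),$$
*and lower semicontinuous, meaning that $\{x:T(x)\cap U\ne\emptyset\}$ is open for every open $U$. Then every continuous affine selection of $T$ on a closed, possibly empty, face extends to a continuous affine selection on $S$.*

Let $(S,h)$ and $(K,g)$ be profiles. A continuous affine map $L$ from $S$, or from a closed face of $S$, to $K$ is *admissible* if $g\circ L\ge h$. A continuous affine map $L:S\to K$ is *exact* if $L(S_r)=K_r$ for every $r\in[0,H]$.

Exact maps are admissible and surjective, and compositions of exact maps are exact. An injective exact map is an affine homeomorphism with $g\circ L=h$; we call it an *isomorphism*. Note that $E_\Phi=g$ if and only if $\widehat\Phi$ is an exact map from $M$ to $K$.

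**Lemma 1.** *Consider a system and a profile $(K,g)$.*

1. *Suppose that $(\widehat\Phi(e),h(e))\in\operatorname{hyp}g$ for all ergodic $e$, and that every point $(\alpha,g(\alpha))$ arises in this way. Then $\Phi$ realizes $g$.*
2. *If $\Phi$ realizes $g$, then $E_\Phi=g$.*

*Proof.* Bowen [Bo, Theorems 1 and 2] proved two bounds. A set of full $\mu$-measure has entropy at least $h(\mu)$. The set of points whose empirical measures have a limit point of entropy at most $s$ has entropy at most $s$.

Generic points of an ergodic measure $e$ lie in $X_\Phi(\widehat\Phi(e))$. Every empirical limit $\mu$ of a point of $X_\Phi(\alpha)$ satisfies $\widehat\Phi(\mu)=\alpha$. Therefore:

- (i) for ergodic $e$, the set $X_\Phi(\widehat\Phi(e))$ is nonempty and has entropy at least $h(e)$;
- (ii) if $X_\Phi(\alpha)\ne\emptyset$, then $\alpha\in\widehat\Phi(M)$ and $X_\Phi(\alpha)$ has entropy at most $E_\Phi(\alpha)$.

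In both parts of the lemma, $(\widehat\Phi(e),h(e))\in\operatorname{hyp}g$ for all ergodic $e$; in part 2 this follows from (i). Since $\operatorname{hyp}g$ is compact and convex, ergodic decomposition gives the same inclusion for all invariant measures. Thus $\widehat\Phi(M)\subset K$ and $E_\Phi\le g$. Part 1 now follows from (i) and (ii), and part 2 from (ii). ∎

**Lemma 2.** *For any profile, $r\mapsto K_r$ is continuous on $[0,H]$ in the Hausdorff metric.*

*Proof.* Left continuity follows from compactness and $K_r=\bigcap_{s<r}K_s$. For right continuity at $r<H$, fix $\alpha_*\in K_H$. For $0\le s\le1$, concavity gives
$$(1-s)K_r+s\alpha_*\subset K_{r+s(H-r)}\subset K_r.\qquad ∎$$

**Lemma 3.** *Let $(S,h)$ be a marked simplex, $F$ a closed face, $(K,g)$ a profile in $B$, and $\ell:F\to K$ admissible. Let $A:S\to B$ be continuous and affine, and suppose that*
$$\operatorname{dist}(Ax,K_{h(x)})<c\quad(x\in S),\qquad \|\ell x-Ax\|<c\quad(x\in F).$$
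*Then $\ell$ has an admissible extension $L:S\to K$ with $\|L-A\|\le c$. In particular, taking $A=0$ and $c$ large, an admissible extension always exists.*

*Proof.* Put $T(x)=\{\alpha\in K_{h(x)}:\|\alpha-Ax\|<c\}$. These sets are nonempty and convex. The map $T$ is affine because $h$ and $A$ are affine and $g$ is concave.

Let $U$ be open and $\alpha\in T(x)\cap U$. Fix $\alpha_*\in K_H$. For small $s>0$, the point $\beta=(1-s)\alpha+s\alpha_*$ lies in $U$ and satisfies $\|\beta-Ax\|<c$. If $h(x)=H$, then $g(\beta)=H$. Otherwise $g(\beta)>h(x)$. Since $h$ is usc and at most $H$, in either case $\beta\in T(y)$ for all $y$ near $x$. So $T$ is lower semicontinuous.

Both properties pass to $x\mapsto\overline{T(x)}$, to which Lazar's theorem applies. ∎

The scalar representation statement in the next lemma is in [Ph].

**Lemma 4.** *Let $A:M\to B$ be continuous and affine with $\|A\|<c$. Then $A=\widehat\Phi$ for some $\Phi\in C(X,B)$ with $\|\Phi\|<c$.*

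*Proof.* Given $\delta>0$, let $K$ be the convex hull of a finite $\delta/2$-net of $A(M)$. Lemma 3, with $g\equiv H$ and $F=\emptyset$, approximates $A$ within $\delta$ by a continuous affine map with finite-dimensional range. Each coordinate of that map is a uniform limit of functions $\widehat\varphi$ with $\varphi\in C(X)$ [Al, Corollary I.1.5]. So $A$ is a uniform limit of maps $\widehat\Phi$, and telescoping gives
$$A=\sum_k\widehat\Phi_k,\qquad \sum_k\|\widehat\Phi_k\|<c.$$

Replacing $\Phi_k$ by a Birkhoff average does not change $\widehat\Phi_k$. Moreover,
$$\limsup_{n\to\infty}\Bigl\|\frac1n\sum_{j<n}\Phi_k\circ f^j\Bigr\|\le\|\widehat\Phi_k\|,$$
because limits of empirical measures of orbit segments of growing length are invariant. We may therefore assume $\sum_k\|\Phi_k\|<c$ and take $\Phi=\sum_k\Phi_k$. ∎

## 3. Exact extensions

A marked simplex $(S,h)$ is *rich* if the pairs $(e,h(e))$ with $e$ extreme are dense in $\operatorname{hyp}h$. In that case $S_H$ is a proper closed face.

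**Proposition 5.** *Let $(S,h)$ be a rich marked simplex and $F\supset S_H$ a proper closed face. Let $(Q,q)$ be any profile, and let $\ell:F\to Q$ be admissible with $\ell(S_H)=Q_H$. Let $A:S\to B$ and $R:Q\to B$ be continuous affine maps with*
$$\|R\ell-A|_F\|<c,\qquad \sup_{0\le r\le H}\rho\bigl(A(S_r),R(Q_r)\bigr)<c.\tag{2}$$
*Then $\ell$ extends to an exact map $N:S\to Q$ with $\|RN-A\|<c$.*

Taking $A=0$ and $R=0$ shows in particular that $\ell$ always has an exact extension.

*Proof.* Choose a continuous affine embedding $J:Q\to\ell^2$ with $\|J\|\le c/2$. Replace $B$ by $B\oplus\ell^2$ with the maximum norm, $R$ by $(R,J)$, and $A$ by $(A,0)$. Then (2) still holds, and the new conclusion implies the old one. So we may assume that $Q\subset B$ and that $R$ is the inclusion.

**Step 1.** *If $0\le s<r\le h(x)$ and $U$ is an open neighbourhood of $x$, then $U\setminus F$ contains infinitely many extreme points $e$ with $s<h(e)<r$.*

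Take $y\notin F$. For small $\tau>0$, the point $x'=(1-\tau)x+\tau y$ lies in $U$ and has $h(x')>s$. It lies outside $F$ because $F$ is a face.

For each nonempty open interval $I\subset(s,\min\{r,h(x')\})$, the open set $(U\setminus F)\times I$ meets $\operatorname{hyp}h$. By richness it contains a pair $(e,h(e))$ with $e$ extreme. Now use infinitely many disjoint intervals $I$.

**Step 2.** *Under (2), for each $\delta>0$ there is an admissible extension $L$ of $\ell$ with*
$$\|L-A\|\le c,\qquad \sup_r\rho(L(S_r),Q_r)<\delta.$$

By Lemma 2, choose $k$ so that $\rho(Q_r,Q_s)\le\delta/3$ whenever $|r-s|\le2H/k$. Put $r_i=iH/k$. For $1\le i\le k$, let $W_i\subset Q_{r_i}$ be a finite $\delta/3$-net.

For each $w\in W_i$, (2) gives $x\in S_{r_i}$ with $\|Ax-w\|<c$. By Step 1 there are extreme points $e_{i,w}\notin F$, all distinct, such that
$$\|Ae_{i,w}-w\|<c,\qquad r_{i-1}<h(e_{i,w})<r_i.$$

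Let $F'$ be the convex hull of $F$ and these points. Extend $\ell$ affinely to the closed face $F'$ by $e_{i,w}\mapsto w$. The extension is admissible, since $q(w)\ge r_i>h(e_{i,w})$ and $q$ is concave. It is at distance less than $c$ from $A$ on $F'$. Also, (2) gives $\operatorname{dist}(Ax,Q_{h(x)})<c$ for all $x\in S$. Lemma 3 now provides an admissible extension $L:S\to Q$ with $\|L-A\|\le c$.

Admissibility gives $L(S_r)\subset Q_r$. For the reverse approximation there are two cases.

- If $r\le r_{k-1}$, let $i\ge1$ be least with $r_{i-1}\ge r$. Then $r_i-r\le2H/k$ and $W_i\subset L(S_r)$.
- If $r>r_{k-1}$, then $H-r<H/k$ and $Q_H=\ell(S_H)\subset L(S_r)$.

In both cases $\rho(L(S_r),Q_r)\le2\delta/3$.

**Step 3.** Choose $c_0<c$ for which (2) still holds, and then $c_1,c_2,\ldots>0$ with $\sum_{n\ge0}c_n<c$. Put $L_0=A$. Apply Step 2 successively with $(L_n,c_n,c_{n+1})$ in place of $(A,c,\delta)$. This gives admissible extensions $L_{n+1}$ of $\ell$ with
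$$\|L_{n+1}-L_n\|\le c_n,\qquad \sup_r\rho(L_{n+1}(S_r),Q_r)<c_{n+1}.$$
Since $L_{n+1}|_F=\ell$, hypothesis (2) holds at the next stage.

The maps $L_n$ converge uniformly to a continuous affine extension $N$ of $\ell$ with $\|N-A\|<c$. For each $r$, the compact sets $N(S_r)$ and $Q_r$ are at Hausdorff distance zero. Hence they are equal. ∎

## 4. Proof of Theorem A

**Part 1.** If $\Phi$ fully realizes $g$, then $K_r=\widehat\Phi(M_r)$ by Lemma 1. Hence $\Delta(E_\Psi,g)\le\|\Phi-\Psi\|$.

Now let $c>\Delta(E_\Psi,g)$, and write $K_H=\{\alpha_*\}$. Put $Z=\operatorname{hyp}g$ and $Q=\mathcal P(Z)$. Denote the barycentre of $\lambda\in Q$ by $(R\lambda,q(\lambda))\in Z$. Then $(Q,q)$ is a profile with
$$R(Q_r)=K_r,\qquad Q_H=\{\delta_{(\alpha_*,H)}\}.$$

Take $F=M_H$ and $A=\widehat\Psi$, and let $\ell$ be the constant map onto $Q_H$. Then (2) holds; its first inequality follows from the second at $r=H$. Proposition 5 gives an exact map $N:M\to Q$ with $\|RN-\widehat\Psi\|<c$. Lemma 4, applied to this difference, gives $\Phi$ with
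$$\widehat\Phi=RN,\qquad \|\Phi-\Psi\|<c.$$

Since $RN$ is exact, all pairs $(\widehat\Phi(\mu),h(\mu))$ lie in $Z$. Conversely, let $z=(\alpha,r)\in Z$. As $\delta_z$ is extreme, $N^{-1}(\delta_z)$ is a closed face of $M$. By exactness, the maximum of $h$ on this face is $q(\delta_z)=r$. The maximizers form a nonempty closed face, which contains an ergodic measure $e$. Then $(\widehat\Phi(e),h(e))=z$. So $\Phi$ fully realizes $g$, and (1) is proved.

Suppose that $K$ is not a point, and fix an ergodic $e$ with $h(e)<H$. By concavity, $K_{h(e)}$ is not a point. So there is $\lambda\in Q_{h(e)}$ with $R\lambda\ne RN(e)$.

The face $F=\operatorname{conv}(M_H\cup\{e\})$ is proper by richness. Define admissible maps $\ell_s$ on $F$ by
$$\ell_s|_{M_H}=\ell,\qquad \ell_s(e)=(1-s)N(e)+s\lambda.$$
For all small $s\ge0$ they satisfy (2). The argument above gives full realizations $\Phi_s$ within distance $c$ of $\Psi$. For $s\ne s'$, the integral of $\Phi_s-\Phi_{s'}$ vanishes on $M_H$ but not at $e$. Hence this difference is not a coboundary plus a constant.

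**Part 2.** If $g=E_\Phi$, then $K_H=\widehat\Phi(M_H)$. Conversely, a continuous affine surjection $M_H\to K_H$ extends to an exact map $M\to K$ by Proposition 5. Lemma 4 represents this map by a potential.

**Part 3.** Fix $(\mu,r)\in\operatorname{hyp}h$ with $r<H$; such pairs are dense in $\operatorname{hyp}h$. Fix also $\Psi\in C(X,\mathbb R^m)$ and $\delta>0$. In Euclidean $\mathbb R^{m+1}$, put $\Psi'=(\Psi,0)$ and $a=(\widehat\Psi(\mu),\delta)$. The set
$$Z=\operatorname{conv}\bigl(\operatorname{hyp}E_{\Psi'}\cup(\{a\}\times[0,r])\bigr)$$
is compact, convex, and closed under lowering the height towards zero. It is therefore the hypograph of a profile $g$. This profile is peaked, because $M_H$ is a point and $r<H$.

Setting the $(m+1)$-st coordinate to zero maps $Z$ into $\operatorname{hyp}E_{\Psi'}$. This map preserves height and moves points by at most $\delta$. Hence $\Delta(E_{\Psi'},g)\le\delta$.

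By (1), there is a full realization $\Phi$ of $g$ with $\|\Phi-\Psi'\|<2\delta$. So some ergodic $e$ has $\widehat\Phi(e)=a$ and $h(e)=r$. It satisfies $|\widehat\Psi(e)-\widehat\Psi(\mu)|<2\delta$. Conditions of this form define a neighbourhood base at $\mu$, so the system is rich. ∎

## 5. Proof of Theorem B

Necessity is clear, since $\Theta$ must map $M_H$ onto $M'_{H'}$. After rescaling $h'$, the remaining assertions follow from the next proposition.

**Proposition 6.** *Let $(S,h)$ and $(S',h')$ be rich marked simplices of height $H$. Let $F\supset S_H$ and $F'\supset S'_H$ be proper closed faces. Every affine homeomorphism $\theta:F\to F'$ with $h'\circ\theta=h$ extends to an isomorphism $S\to S'$.*

*Proof.* Embed $S$ and $S'$ in $\ell^2$. Let $\mathcal E$ be the set of exact maps $S\to S'$ extending $\theta$. It is nonempty by Proposition 5. It is closed under uniform limits, so it is a complete metric space. By compactness,
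$$\mathcal U_\varepsilon=\{L\in\mathcal E:Lx\ne Ly\text{ whenever }\|x-y\|\ge\varepsilon\}$$
is open in $\mathcal E$ for each $\varepsilon>0$. We show that it is dense.

Fix $L\in\mathcal E$ and $\delta>0$. Apply Proposition 5 on $S'$ with $Q=S$, $\ell=\theta^{-1}$, $R=L$ and $A=\mathrm{id}_{S'}$. Both quantities in (2) vanish. We obtain an exact extension $N:S'\to S$ of $\theta^{-1}$ with
$$\|LN-\mathrm{id}_{S'}\|<\delta.$$

Choose $0<\eta<\varepsilon/2$ so that $\|x-y\|<\eta$ implies $\|Lx-Ly\|<\delta$. Apply Proposition 5 on $S$ with $Q=S'$, $\ell=\theta$, $R=N$ and $A=\mathrm{id}_S$. We obtain $L'\in\mathcal E$ with
$$\|NL'-\mathrm{id}_S\|<\eta.$$

If $L'x=L'y$, then $\|x-y\|<2\eta<\varepsilon$. So $L'\in\mathcal U_\varepsilon$. Furthermore,
$$\|L'-L\|\le\|L'-LNL'\|+\|LNL'-L\|\le2\delta.$$
This proves density.

By Baire's theorem, $\bigcap_n\mathcal U_{1/n}$ is nonempty. Each of its elements is injective and exact, hence an isomorphism. ∎

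## 6. Proof of Theorem C

**Lemma 7.** *Every marked simplex $(Q,q)$ is a proper closed face of a rich marked simplex $(S,h)$ with $h|_Q=q$ and $S_H=Q_H$.*

*Proof.* Embed $Q$ in the first summand of $\ell^2\oplus\ell^2$. Let $u_1,u_2,\ldots$ be an orthonormal basis of the second summand.

Put $(Q^0,q^0)=(Q,q)$. At stage $n$, choose $(x_n,s_n)\in\operatorname{hyp}q^{n-1}$ with $s_n<H$, and set
$$v_n=x_n+2^{-n}u_n,\qquad Q^n=\operatorname{conv}(Q^{n-1}\cup\{v_n\}).$$
Extend $q^{n-1}$ affinely to $q^n$ by $q^n(v_n)=s_n$. Since $Q^n$ is a cone over $Q^{n-1}$, the pair $(Q^n,q^n)$ is a marked simplex.

We make the choices as follows. When $Q^k$ is constructed, fix a countable dense subset of $\operatorname{hyp}q^k$ whose members have height less than $H$. Use each member as $(x_n,s_n)$ at infinitely many later stages. A diagonal enumeration achieves this for all $k$.

Let $\Pi_n$ be the orthogonal projection onto $\ell^2\oplus\operatorname{span}(u_1,\ldots,u_n)$. On $Q^n$, the map $\Pi_{n-1}$ is a retraction onto $Q^{n-1}$. It moves points by at most $2^{-n}$ and satisfies $q^n\le q^{n-1}\circ\Pi_{n-1}$.

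Put $S=\overline{\bigcup_nQ^n}$. Then $\Pi_n(S)=Q^n$, and $\|x-\Pi_nx\|\le2^{-n}$ on $S$. Hence $S$ is compact and is affinely homeomorphic to the inverse limit of the $Q^n$. An inverse limit of simplices under continuous affine surjections is a simplex [DV]. The decreasing limit
$$h=\lim_nq^n\circ\Pi_n$$
is affine and usc, and it equals $q^n$ on $Q^n$.

The coordinates $\langle x,u_j\rangle$ are nonnegative on $S$, and $Q^n$ is the subset of $S$ where they vanish for all $j>n$. So each $Q^n$ is a proper closed face, and each $v_n$ is extreme in $S$.

If $h(x)=H$, then $q^n(\Pi_nx)=H$ for every $n$. Since all $s_j<H$, this forces $\Pi_nx\in Q_H$, and hence $x\in Q_H$.

Finally, let $(x,r)\in\operatorname{hyp}h$. Then $(\Pi_kx,r)\in\operatorname{hyp}q^k$, and by construction this point is a limit of pairs $(v_n,h(v_n))$. Letting $k\to\infty$ proves richness. ∎

**Corollary 8.** *Let the system be rich, and let $(Q,q)$ be a marked simplex with $Q_H$ affinely homeomorphic to $M_H$. There is an affine homeomorphism $\iota$ of $Q$ onto a closed face $F\supset M_H$ of $M$ with $h\circ\iota=q$.*

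*Proof.* By Proposition 6, the marked simplex from Lemma 7 is isomorphic to $(M,h)$. Restrict the isomorphism to $Q$. ∎

**Proof of Theorem C(1).** Take $\iota$ and $F$ from Corollary 8. We first construct a continuous affine function $u$ on $M$ with
$$0\le u\le H-h,\qquad u^{-1}(0)=F.$$

Let $e\notin F$ be ergodic. Apply Lemma 3 to the face $\operatorname{conv}(F\cup\{e\})$ and the profile $s\mapsto H-s$ on $[0,H]$. This gives a continuous affine $u_e$ with
$$0\le u_e\le H-h,\qquad u_e|_F=0,\qquad u_e(e)=H-h(e)>0.$$
By the Lindelöf property, a sequence of sets $\{u_{e_n}>0\}$, $n\ge1$, covers the ergodic measures outside $F$. Put $u=\sum_n2^{-n}u_{e_n}$. Its zero set is a closed face that contains $F$ and has all its extreme points in $F$. By the Krein–Milman theorem, the zero set equals $F$.

Now put $K=R(Q)$ and $g(\alpha)=\max\{q(x):Rx=\alpha\}$. Then $(K,g)$ is a profile. The pair $(M,h+u)$ is a marked simplex of height $H$, and $R\iota^{-1}:F\to K$ is admissible for it. Lemmas 3 and 4 give $\Phi$ with
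$$\widehat\Phi(M)=K,\qquad \widehat\Phi\circ\iota=R,\qquad g\circ\widehat\Phi\ge h+u.$$
For $\mu\notin F$ and $t\in B^*$, it follows that
$$h(\mu)+t(\widehat\Phi(\mu))<\max_K(g+t)=\max_Q(q+t\circ R).$$
On $F$, the function $h+t\circ\widehat\Phi$ equals $(q+t\circ R)\circ\iota^{-1}$. This identifies the equilibrium states. ∎

**Proof of Theorem C(2).** Apply the preceding proof with $Q=\mathcal P(K)$, $q(\lambda)=\int g\,d\lambda$, and $R$ the barycentre map. Here $q$ is affine and usc, and $Q_H$ is a point. By Jensen's inequality, $\max\{q(\lambda):R\lambda=\alpha\}$ is the given value $g(\alpha)$.

The ergodic measures in $\iota(Q)$ are exactly the measures $e_\alpha=\iota(\delta_\alpha)$. They satisfy $\widehat\Phi(e_\alpha)=\alpha$ and $h(e_\alpha)=g(\alpha)$. Since $g\circ\widehat\Phi\ge h$, Lemma 1 shows that $\Phi$ realizes $g$. The description of the equilibrium states follows from part 1. ∎

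## 7. Proof of Theorem D

**(a)⇒(b).** This follows from Lemma 1.

**(b)⇒(c).** Let $\Phi$ realize $g_0$, so that $E_\Phi=g_0$. Place $\mathcal C$ in the unit circle and embed $Y$ in the disc by $(\omega,r)\mapsto\sqrt{1-r/H}\,\omega$. The height becomes $g_0|_Y$. Put
$$D=\{\mu:\widehat\Phi(\mu)\in Y,\ h(\mu)\ge g_0(\widehat\Phi(\mu))\},\qquad \pi=\widehat\Phi|_D.$$

The set $D$ is compact because $h$ is usc and $g_0$ is continuous. Since $E_\Phi=g_0$, the map $\pi$ is onto and $h=g_0\circ\pi$ on $D$.

By strict concavity, each point $(y,g_0(y))$ is extreme in $\operatorname{hyp}g_0$. The fibre $\pi^{-1}(y)$ is the preimage of this point under the affine map $(\widehat\Phi,h):M\to\operatorname{hyp}g_0$. So the fibre is a face, and it is closed because $\pi$ is continuous.

**(c)⇒(a).** Let $(K,g)$ be peaked. We first construct a continuous height-preserving surjection $\gamma:Y\to\operatorname{hyp}g$.

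Choose an affine embedding of $K$ in $\ell^2$. Let $n_r(\alpha)$ be the point of $K_r$ nearest to $\alpha\in K$ in the Hilbert metric. By Lemma 2, compactness, and uniqueness of nearest points, $n_r(\alpha)$ is jointly continuous in $(r,\alpha)$.

Choose a continuous surjection $\kappa:\mathcal C\to K$, and put
$$\gamma(\omega,r)=(n_r(\kappa(\omega)),r).$$
This is well defined on $Y$ because $K_H$ is a point. It is onto because $n_r(\alpha)=\alpha$ when $r\le g(\alpha)$. Write $\gamma\circ\pi=(G,h)$, where $G:D\to K$ is continuous.

Let $b:\mathcal P(D)\to M$ be the barycentre map, and let $F$ be its image, a compact convex set containing $D$. For $\lambda\in\mathcal P(D)$, uniqueness of ergodic decomposition gives
$$\xi_{b(\lambda)}=\int\xi_\nu\,d\lambda(\nu).$$
By (c), for each $\nu\in D$ the measure $\xi_\nu$ is carried by the fibre of $\pi$ through $\nu$. The map $G$ is constant on that fibre. Hence
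$$\xi_{b(\lambda)}(D)=1,\qquad \int G\,d\xi_{b(\lambda)}=\int G\,d\lambda.\tag{3}$$

The first identity shows that $F=\{\mu:\xi_\mu(D)=1\}$, so $F$ is a closed face. Define the affine map $\ell(\mu)=\int G\,d\xi_\mu$ on $F$. By (3), $\ell$ extends $G$ and $\ell\circ b$ is continuous. Since $b$ is a quotient map onto $F$, the map $\ell$ is continuous. It is admissible because
$$(\ell(\mu),h(\mu))=\int\gamma\circ\pi\,d\xi_\mu\in\operatorname{hyp}g.$$

Lemmas 3 and 4 give a potential $\Phi$ such that $\widehat\Phi:M\to K$ is admissible and extends $\ell$. Every fibre $\pi^{-1}(y)$ contains a nonempty closed face, and hence an ergodic measure $e$. For this measure, $(\widehat\Phi(e),h(e))=\gamma(y)$. So $\Phi$ fully realizes $g$.

**Rich subsystems.** Suppose that rich subsystems have entropies arbitrarily close to $H$. We verify (c).

Put $s_n=H(1-2^{-n})$ for $n\ge0$, and $I_n=[s_{n-1},s_n]$ for $n\ge1$. For each $n\ge1$, choose a rich subsystem of entropy $H_n>s_n$. Form the direct convex sum of its simplex of measures of maximal entropy and $\mathcal P(\mathcal C\times I_n)$. Mark the first summand by the constant $H_n$ and the second by mean height. Corollary 8, applied to the subsystem, gives an embedding
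$$j_n:\mathcal C\times I_n\to\{\text{ergodic measures of }f\},\qquad h(j_n(\omega,r))=r.$$

Let $D_n$ be the image of $j_n$. Only consecutive images can meet, and $D_n$ can meet $D_{n+1}$ only at entropy $s_n$. Choose $\omega,\omega'$ with $j_n(\omega,s_n)\ne j_{n+1}(\omega',s_n)$. Shrinking the two Cantor sets to small clopen neighbourhoods of $\omega$ and $\omega'$ makes the two images disjoint.

Do this successively for $n=1,2,\ldots$. Each Cantor set is shrunk at most twice, and we identify the result with $\mathcal C$ again. The sets $D_n$ are now pairwise disjoint.

Put $D=M_H\cup\bigcup_nD_n$. Define $\pi=j_n^{-1}$ on $D_n$, and send $M_H$ to the vertex of $Y$. By upper semicontinuity, a sequence $\mu_k\in D_{n_k}$ with $n_k\to\infty$ accumulates only in $M_H$. Hence $D$ is compact and each $D_n$ is clopen in $D$.

A sequence in $D$ converging to a point of $M_H$ eventually leaves each $D_n$, so its entropies tend to $H$. Thus $\pi$ is continuous. It is onto, and each fibre is either $M_H$ or a set of at most two ergodic measures. This proves (c).

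**Surface diffeomorphisms.** For a $C^\infty$ diffeomorphism of a closed surface, the entropy function is finite and usc [Ne]. If $H>0$, Katok's horseshoe theorem gives subsystems conjugate to transitive SFTs with entropies arbitrarily close to $H$ [Ka; KH, Supplement §S.5]. These subsystems are rich, so (c) holds.

**Dimension one does not suffice.** Downarowicz and Serafin [DS, Theorem 1] proved that every marked simplex is isomorphic to $(M,h)$ for some Toeplitz subshift. Apply this to $\mathcal P([-1,1])$, marked by the integral of $r(t)=H(1-|t|)$. The resulting system has only two ergodic measures of entropy zero, so (a) fails.

Now let $(K,g)$ be a peaked profile in $\mathbb R$. Define $G(t)=\min K_{r(t)}$ for $t\le0$, and $G(t)=\max K_{r(t)}$ for $t\ge0$. The function $G$ is continuous by Lemma 2. By Lemma 4, there is a potential with $\widehat\varphi(\lambda)=\int G\,d\lambda$.

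All pairs $(G(t),r(t))$ lie in $\operatorname{hyp}g$. They cover the graph of $g$, because $g$ is strictly monotone on each side of its peak. By Lemma 1, $\varphi$ realizes $g$. ∎
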